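# Universal Griffiths tail in the dynamic structure factor of randomly diluted Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-time spin-spin correlation function of randomly diluted Ising models with relaxational dynamics in the critical limit $T\to T_c^+$. Its scaling function is believed to decay exponentially, at a momentum-independent rate and with no trace of the Griffiths tail. A semiclassical calculation at the random fixed point in $4-\epsilon$ dimensions shows that this is only a transient. The scaling function has a universal Griffiths tail, invisible in perturbation theory, which takes over after about $\epsilon^{-1/2}$ autocorrelation times. The tail is fixed by a variational problem, which we solve exactly in a range of exponentially long times and bound beyond it. In that range the whole time dependence is the same for all momenta, and the correlation function is a squared Lorentzian in momentum.

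## I. Introduction and Summary

Quenched dilution affects an Ising magnet in two ways. It changes the universality class of the transition, and it creates rare regions that are locally ordered above $T_c$ and relax very slowly [1,2]. The two effects are usually considered unrelated. Here we examine how they combine in the dynamic structure factor.

Let $\widetilde G(k,t)$ be the spatial Fourier transform of the disorder-averaged equilibrium spin correlation function for model-A dynamics. Its critical behavior is described by
$$\Gamma(Q^2,S)=\lim_{T\to T_c^+}\frac{\widetilde G(k,t)}{\widetilde G(k,0)},\qquad Q=k\xi,\quad S=t/\tau_{\rm int},\tag{1}$$
where $\xi$ is the correlation length and $\tau_{\rm int}\sim\xi^z$ is the zero-momentum integrated autocorrelation time. From one-loop perturbation theory and simulations, Calabrese, Pelissetto and Vicari [3] concluded that at large $S$
$$\Gamma(Q^2,S)\approx f(Q^2)\,S^a e^{-\kappa S},\tag{2}$$
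with a rate $\kappa>0$ that does not depend on $Q$.

At fixed temperature in the Griffiths phase, correlations have instead a tail $\exp[-C(\ln t)^{d/(d-1)}]$ [4–6]. References [3,7], following Ref. [4], argue that this tail drops out of the limit (1), because $C$ stays finite while $t\sim\xi^z$ diverges. That argument applies to regions whose attempt time is microscopic. At a random fixed point, however, the disorder has the same strength on all scales. A region of size comparable to $\xi$ can then have a barrier $B$ with a probability that does not depend on $\xi$, and it relaxes in a time of order $\xi^ze^B$. Such regions survive the critical limit.

We compute their contribution for small $\epsilon=4-d$. With $\theta\equiv\sqrt{6\epsilon/53}$, we find for every $Q$ and every $b>0$
$$\lim_{\theta\to0}\ \theta\ln\Gamma(Q^2,S=e^{b/\theta})=-\Phi(b).\tag{3}$$
The function $\Phi$ is universal and independent of $Q$. It is given by
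$$\Phi(b)=\tfrac23\bigl(1+\sqrt{2b}\bigr)^2\qquad\text{for }0<b\le2,\tag{4}$$
and it is of order $b^{4/3}$ for large $b$. For $0<b<2$, a one-loop calculation around the optimal region gives the sharper result
$$\Gamma(Q^2,S)\simeq \frac{C(b)}{1+Q^2}\;\theta^{\,n-4}\,|\ln\theta|^{1-n}\exp\Bigl[-\frac{2}{3\theta}\bigl(1+\sqrt{2\theta\ln S}\bigr)^2\Bigr].\tag{5}$$
Here $b=\theta\ln S$, $n=\Phi'(b)$, and $C(b)>0$ depends on neither $\theta$ nor $Q$.

Thus the exponential law (2) fails for $S>2/(3\theta)$. The momentum independence discovered in Ref. [3] persists in a stronger form, since in Eq. (5) momentum and time factorize. We also find that the curvature of the dynamic structure factor at zero frequency is exponentially large in $1/\theta$, whereas perturbation theory gives a value of order one.

Our method descends from the optimal-fluctuation theory of band tails [8]. Cardy and McKane [9] used instantons to study the Yang-Lee zeros of dilute Ising models, and Ref. [10] stressed that localized minima exist in the critical region. The closest work is that of Dotsenko [11], who computed the contribution of replica instantons to the free energy. Our optimal profiles have the same form as his. His analysis is static and applies outside the Ginzburg region, and he leaves open its combination with the renormalization group near $T_c$. Here we carry out that combination for the dynamics, determine the barriers, and prove that the profiles are globally optimal in the range of Eq. (4). We know of no earlier calculation of a Griffiths tail in the critical scaling function.

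The statements about $\Phi$ are proved. Equations (3) and (5) are field-theory results, not mathematical theorems. They rest on the usual description of the critical limit by the renormalized theory at its fixed point, and on the saddle-point expansion in $\theta$. At the three-dimensional fixed point we obtain only rough estimates.

Section II specifies the model. Section III states the variational problem and its solution, and Sec. IV derives the tail and its consequences. The proofs are in App. A and the fluctuation calculation is in App. B.

## II. The model

The critical behavior of randomly diluted Ising systems is described by [12]
$$\mathcal H=\int d^dx\Bigl[\tfrac12(\nabla\varphi)^2+\tfrac12(r+\psi)\varphi^2+\frac{g}{4!}\varphi^4\Bigr].\tag{6}$$
The quenched field $\psi$ has weight $e^{-I[\psi]}$, with
$$I[\psi]=\frac{3}{2|u|}\int d^dx\,\psi^2 .\tag{7}$$
Here $u<0$ is the replica coupling, normalized as in Ref. [3]. The dynamics is $\partial_t\varphi=-\delta\mathcal H/\delta\varphi+\text{white noise}$, with equilibrium distribution $e^{-\mathcal H}$.

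In four dimensions the one-loop flow with the momentum scale $\mu$ is
$$\frac{d\ln g}{d\ln\mu}=\frac{3g+4u}{16\pi^2},\qquad \frac{d\ln|u|}{d\ln\mu}=\frac23\,\frac{3g+4u}{16\pi^2}.\tag{8}$$
Because these equations are degenerate, the fixed point in $4-\epsilon$ dimensions is of order $\sqrt\epsilon$ [12,3]:
$$g^*=32\pi^2\theta\,[1+O(\theta)],\qquad u^*=-24\pi^2\theta\,[1+O(\theta)].\tag{9}$$

We work with the renormalized theory at this fixed point, so the limit (1) is taken before all others. We choose units in which $\xi=\tau_{\rm int}=1$. Then $k=Q$ and $t=S$. Up to relative corrections of order $\theta$, $r$ and the kinetic coefficient equal one, and $\widetilde G(k,0)=1/(1+Q^2)$.

Setting $\varphi=(6/g)^{1/2}f$ gives $\mathcal H=(6/g)E[f]$, where
$$E[f]=\int d^dx\Bigl[\tfrac12(\nabla f)^2+\tfrac12(r+\psi)f^2+\tfrac14f^4\Bigr].\tag{10}$$
Both $\mathcal H$ and $I$ are now proportional to $1/\theta$, so $\theta$ counts thermal and disorder loops alike. Since $\epsilon=O(\theta^2)$, the classical problem can be solved in $d=4$.

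## III. Barriers of rare regions

### A. Definitions

Let $d=4$ and $r>0$. Let $\psi$ be bounded, continuous and square integrable, with $L^2$ norm $\|\psi\|$. If $\inf E<0$, then $E$ has exactly two minimizers $\pm f_0$ in the Sobolev space $H^1$, with $f_0>0$. The barrier between them is
$$D[\psi]=\inf_{\rm paths}\ \max_s E[f_s]-E[f_0],\tag{11}$$
where the paths run continuously in $H^1$ from $-f_0$ to $f_0$. No other configuration is trapped by a higher barrier. These facts are proved in App. A1. If $\inf E=0$, then $E$ is convex and we set $D=0$.

We use the sharp Sobolev inequality [13]
$$\int(\nabla f)^2\ge K\Bigl(\int f^4\Bigr)^{1/2},\qquad K^2=\frac{32\pi^2}{3}.\tag{12}$$
Equality holds only for multiples of the Fubini-Lipatov profiles [14]
$$R(x)=\frac{2\sqrt2\,\rho}{\rho^2+|x-x_0|^2},\qquad -\nabla^2R=R^3,\qquad \int R^4=K^2 .\tag{13}$$

At the fixed point, the barrier $B=6D/g$ and the cost $I$ satisfy $\theta B=2D/K^2$ and $\theta I=2\|\psi\|^2/(3K^2)$. We therefore define
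$$\Phi(b)=\inf\Bigl\{\frac{2\|\psi\|^2}{3K^2}\ :\ \frac{2D[\psi]}{K^2}\ge b\Bigr\},\qquad b>0 .\tag{14}$$
The dilation $f\to\lambda f(\lambda x)$, $\psi\to\lambda^2\psi(\lambda x)$, $r\to\lambda^2r$ preserves $E$ and $\|\psi\|$. Hence $\Phi$ does not depend on $r>0$.

### B. Optimal fluctuations

**Proposition.**

(i) *For all $b>0$, $\Phi(b)\ge\frac23(1+\sqrt{2b})^2$, with equality for $b\le2$. For $b\ge2$, $\Phi(b)\le(b+4)^2/6$.*

(ii) *For $b'>b>0$,*
$$\Phi(b)+\tfrac43(b'-b)\le\Phi(b')\le(b'/b)^2\,\Phi(b).$$
*In particular, $\Phi$ is continuous and increasing.*

(iii) *There is a constant $c>0$ such that $c\,b^{4/3}\le\Phi(b)\le[\frac23+o(1)]\,b^{4/3}$ as $b\to\infty$.*

For $b\le2$ the infimum is approached, as $\rho^2r\to0$, by
$$\psi=-\Lambda R^2,\qquad f_0=\sqrt{\Lambda-1}\,R,\qquad \Lambda=1+\sqrt{2b}.\tag{15}$$
Such a region reverses by passing through $f=0$. At $\Lambda=3$, that is at $b=2$, this saddle acquires five more unstable directions. For deeper wells of this shape the reversal involves a domain wall.

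## IV. Dynamic structure factor in the high-temperature phase

### A. Definitions

By detailed balance, each sample contributes to $\widetilde G(k,t)$ a sum of decaying exponentials with nonnegative weights. Thus
$$\Gamma(Q^2,S)=\int_0^\infty e^{-\lambda S}\,d\nu_Q(\lambda),\tag{16}$$
where $\nu_Q$ is a probability measure. In particular, other samples cannot cancel the contribution of rare ones. The asymptotic rate $\kappa$ is the lower edge of the support of $\nu_Q$. As in Ref. [3], the scaling function of the dynamic structure factor is
$$\sigma(Q^2,w)=2\int_0^\infty dS\,\Gamma(Q^2,S)\cos wS .\tag{17}$$

### B. Field-theory results

Take $t=e^{b/\theta}$ and let $\theta\to0$ at fixed $b$ and $Q$.

For a given profile $\psi$, the dynamics is a gradient flow with weak noise. In equilibrium the field stays near $\pm\varphi_0=\pm(6/g)^{1/2}f_0$. It changes sign on the Arrhenius time $\tau$, with $\ln\tau\simeq B$ [15]. By App. A1, no other activated process is slower.

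Part (i) shows that a region with a barrier costs $I\ge2/(3\theta)$. Such regions therefore form a dilute gas, and their contributions add:
$$\widetilde G(k,t)\simeq\int d\mathcal N\ |\widetilde\varphi_0(k)|^2\,e^{-t/\tau}.\tag{18}$$
The number density $d\mathcal N$ is proportional to $e^{-I}$.

Consider first regions whose size is not exponentially small in $1/\theta$. If $\theta B<b$, the factor $e^{-t/\tau}$ is doubly exponentially small. If $\theta B>b$, it tends to one. Laplace's method and the continuity of $\Phi$ then give a contribution $\exp\{-[\Phi(b)+o(1)]/\theta\}$.

This exponent is the same for all momenta, because the form factor is not exponentially small. Even an accidental zero of $\widetilde f_0(k)$ is harmless. Under a change $\delta\psi$,
$$\delta\widetilde f_0(k)=-\int\delta\psi\,f_0\,L^{-1}e^{ikx},$$
where $L$ is the Hessian of $E$ at $f_0$. This linear functional is nonzero, so fluctuations $\delta\psi\sim\sqrt\theta$ lift the zero at the price of a power of $\theta$.

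It remains to control the sum over sizes, since shrinking a profile does not raise its cost. For a region of size $\rho\ll1$:

- The density carries a factor $d\rho/\rho^5$.
- The equation for $f_0$ gives $\widetilde f_0(k)=-(1+k^2)^{-1}\int e^{ikx}(\psi f_0+f_0^3)$, which is of order $\rho$.
- The relaxation time is $\tau\sim\rho^2e^B$, so survival up to time $t$ requires $\theta B\ge b+2\theta\ln(1/\rho)$.

By part (ii), the total contribution of these regions is, to exponential accuracy, at most
$$\int_0^1\frac{d\rho}{\rho}\,\rho^{-2}\,e^{-\Phi(b+2\theta\ln(1/\rho))/\theta}\le e^{-\Phi(b)/\theta}\int_0^1\frac{d\rho}{\rho}\,\rho^{2/3}.\tag{19}$$
The integral converges. Anomalous dimensions shift the power $2/3$ only by $O(\theta)$. This gives Eq. (3).

Equation (19) also shows that regions of lattice size, $\rho\sim1/\xi$, drop out of the critical limit, as argued in Refs. [3,7]. The tail that survives comes from regions whose size is a finite fraction of $\xi$, and is therefore universal.

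### C. Momentum dependence

For $0<b<2$ we can integrate over the fluctuations around the profiles (15). This is done in App. B. The ultraviolet divergences are exactly those removed by the mass renormalization and by the flow (8).

For $\rho\ll1$ the source in the equation for $f_0$ is pointlike, with strength $\sqrt{\Lambda-1}\int R^3=8\sqrt2\,\pi^2\rho\sqrt{\Lambda-1}$. Hence
$$|\widetilde\varphi_0(k)|^2\simeq\frac{24\pi^2(\Lambda-1)}{\theta}\,\frac{\rho^2}{(1+Q^2)^2}.\tag{20}$$
Inserting this in Eq. (18), we obtain in App. B
$$\widetilde G(k,t)\simeq\frac{C_1(b)\,\theta^{-3}\,e^{-\Phi(b)/\theta}}{(1+Q^2)^2}\int_{\rho\ll1}\frac{d\rho}{\rho}\,\rho^{2n-2}\exp\Bigl(-\frac{\Lambda}{\theta}\rho^2\ln\frac1{\rho^2}\Bigr),\tag{21}$$
where
$$n=\Phi'(b)=\frac{4\Lambda}{3(\Lambda-1)}>2 .$$

The integral is dominated by $\rho^2\sim\theta/|\ln\theta|$, which justifies the assumption $\rho\ll1$. It is asymptotic to
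$$\tfrac12\,\Gamma_E(n-1)\Bigl[\frac{\theta}{\Lambda|\ln\theta|}\Bigr]^{n-1},$$
where $\Gamma_E$ is Euler's function. Dividing by $\widetilde G(k,0)$ gives Eq. (5). We have not evaluated the finite factor $C(b)$, which also involves the $O(\theta)$ corrections in Eq. (9). It cancels in the ratio
$$\frac{\Gamma(Q^2,S)}{\Gamma(0,S)}\to\frac1{1+Q^2}.\tag{22}$$

A slow region thus acts as a pointlike Ising spin surrounded by an Ornstein-Zernike polarization cloud. All momenta see the same reversal events.

### D. Decay rate and low-frequency behavior

Since $\Gamma$ decreases with $S$ and $\Phi(0^+)=2/3$, Eq. (3) implies
$$\Gamma\ge\exp\{-[\tfrac23+o(1)]/\theta\}\qquad\text{whenever }\theta\ln S\to0 .$$
The perturbative result is of order $e^{-S}$ [3]. It is therefore overtaken once $S>2/(3\theta)$.

Equation (16) gives $\Gamma\le e^{-\kappa S}$, and hence
$$\kappa\le\frac{\Phi(b)+o(1)}{\theta}\,e^{-b/\theta}\qquad\text{for every }b>0 .\tag{23}$$
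The true rate is not $1+O(\theta)$, as in perturbation theory, but is smaller than any exponential in $1/\theta$.

Part (iii) suggests more, namely that $\kappa=0$ and $-\ln\Gamma\propto(\ln S)^{d/(d-1)}$ for $S\to\infty$ at fixed $\epsilon$. This requires exchanging two limits, which we have not justified.

The tail does not affect $\tau_{\rm int}$. Since $\Phi(b)\ge\frac23+\frac43b$, its contribution to $\int\Gamma\,dS$ is exponentially small. It does affect the curvature of the peak at zero frequency. For any $S$,
$$-\partial_w^2\sigma(Q^2,0)=2\int_0^\infty S'^2\,\Gamma(Q^2,S')\,dS'\ge\tfrac23S^3\,\Gamma(Q^2,S).$$
Choosing $b=5$, for which part (i) gives $\Phi\le27/2$, we find
$$-\partial_w^2\sigma(Q^2,0)\ge\exp\Bigl[\frac{3/2-o(1)}{\theta}\Bigr].\tag{24}$$
Perturbation theory gives $4/(1+Q^2)^3+O(\theta)$. For this universal quantity, the rare regions dominate every finite order of the $\sqrt\epsilon$ expansion.

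### E. Three dimensions

Part (i) also holds for $d=3$ and $r=1$, with the same proof. The constant $K$ is now the best one in
$$\int[(\nabla f)^2+f^2]\ge K\Bigl(\int f^4\Bigr)^{1/2}.$$
It is attained by the positive solution of $(1-\nabla^2)R=R^3$, and $K^2=\int R^4\approx75.59$ [16,11]. There is no dilation mode, and the argument of Sec. IV B gives
$$\ln\Gamma\simeq-I_0\Bigl(1+\sqrt{\frac{\ln S}{B_0}}\Bigr)^2,\qquad I_0=\frac{3K^2}{2|u|},\quad B_0=\frac{3K^2}{2g},\tag{25}$$
for $0<\ln S/B_0\le4$. This is controlled when $u$ and $g$, measured in units of $1/\xi$, are small, that is in the weak-coupling part of the critical crossover. The constant $I_0$ agrees with the exponent of Ref. [11].

At the three-dimensional fixed point, Eq. (25) is only a lowest-order estimate. The values $u^*=-18.6$ and $g^*=43.3$ quoted in Ref. [3] give $I_0\approx6.1$ and $B_0\approx2.6$. Setting $\epsilon=1$ in Eq. (4) gives instead $I_0\approx2.0$ and $B_0\approx1.5$. Neglecting prefactors, these two tails cross the fitted exponential $e^{-S/1.19}$ of Ref. [3] at $S\approx34$ and $S\approx12$, respectively. Those fits extend to $S\approx5$, so there is no conflict with the simulations. Our results indicate that the fitted rate describes intermediate times.

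## Appendix A: Proofs for the variational problem

### 1. The energy landscape

The functional $E$ is coercive on $H^1$. It is also weakly lower semicontinuous, because $f_j\rightharpoonup f$ in $H^1$ implies $f_j^2\rightharpoonup f^2$ in $L^2$. If $\inf E<0$, there is thus a nonzero minimizer $f_0\ge0$, and it solves
$$-\nabla^2f_0+(r+\psi)f_0+f_0^3=0 .\tag{A1}$$
It is bounded by truncation, $C^1$ by elliptic regularity, and positive by the maximum principle.

Let $m=\int f_0^4$. Multiplying Eq. (A1) by $f_0$ and integrating gives
$$E[f_0]=-\frac m4,\qquad \int\psi f_0^2\le-m,\qquad m\le\|\psi\|^2,\tag{A2}$$
where the last bound follows from the second by the Schwarz inequality.

For any positive solution of Eq. (A1), integration by parts gives the identity [17]
$$E[f_0h]-E[f_0]=J_a[h]\equiv\int\Bigl[\tfrac12a(\nabla h)^2+\tfrac14a^2(1-h^2)^2\Bigr],\qquad a=f_0^2 .\tag{A3}$$
Thus a positive solution is a minimizer, and the only minimizers are $\pm f_0$. The path of constant functions $h=s\in[-1,1]$ shows that
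$$D\le m/4=-E[f_0].\tag{A4}$$

Now start from an arbitrary $f=f_0h$. Interpolating linearly between $h$ and its truncation to $[-1,1]$ does not increase $J_a$, so we may assume $|f|\le f_0$. If $f_s$ runs from $-f_0$ to $f_0$, then $\max(f,f_s)$ runs from $f$ to $f_0$. Moreover,
$$E[\max(f,f_s)]=E[f]+E[f_s]-E[\min(f,f_s)]\le E[f]+E[f_s]-E[f_0].$$
So every configuration can reach $f_0$ by climbing at most $D$, up to an arbitrarily small error.

### 2. Part (i)

Write $\|\psi\|=\Lambda K$ and $X=(\int f^4)^{1/2}$, and let $y_+=\max(y,0)$. The Sobolev and Schwarz inequalities give
$$E[f]\ge\tfrac12(1-\Lambda)KX+\tfrac14X^2\ge-\tfrac14K^2(\Lambda-1)_+^2 .$$
By Eq. (A4), $2D/K^2\le\frac12(\Lambda-1)_+^2$. This is the lower bound on $\Phi$. For $r=0$, equality in both inequalities forces $\psi=-\Lambda R^2$.

For the upper bounds take $\psi=-\Lambda R^2$ with $\Lambda>1$. Expanding Eq. (12) to second order around $R$ yields
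$$\int(\nabla f)^2\ge3\int R^2f^2\qquad\text{whenever}\quad\int R^3f=0 .$$
On this hyperplane, pointwise minimization gives
$$E[f]\ge\int\Bigl[\tfrac12(3-\Lambda)R^2f^2+\tfrac14f^4\Bigr]\ge-\tfrac14K^2(\Lambda-3)_+^2 .$$
Every path from $-f_0$ to $f_0$ crosses the hyperplane, because $f_0>0$.

Compactly supported approximations of $\sqrt{\Lambda-1}\,R$ show that $E[f_0]\to-\frac14K^2(\Lambda-1)^2$ as $r\to0$. Therefore
$$\liminf_{r\to0}\frac{2D}{K^2}\ge\tfrac12\bigl[(\Lambda-1)^2-(\Lambda-3)_+^2\bigr].\tag{A5}$$
The right-hand side equals $\frac12(\Lambda-1)^2$ for $\Lambda\le3$, and $2(\Lambda-2)$ for $\Lambda\ge3$. The cost of the profile is $\frac23\Lambda^2$, and $\Phi$ does not depend on $r$. Both upper bounds follow.

### 3. Part (ii)

Given $\psi$ with $D>0$, set $\psi_\lambda=\psi+(1-\lambda^2)f_0^2$. Then $\lambda f_0$ solves Eq. (A1) for $\psi_\lambda$. The two terms of $J_a$ are multiplied by $\lambda^2$ and $\lambda^4$, so
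$$D[\psi_\lambda]\ge\min(\lambda^2,\lambda^4)\,D[\psi].$$

For $\lambda<1$, Eqs. (A2) and (A4) give
$$\|\psi_\lambda\|^2\le\|\psi\|^2-(1-\lambda^4)m\le\|\psi\|^2-4(1-\lambda^4)D[\psi].$$
Taking $\psi$ admissible for $b'$ and $\lambda^4=b/b'$ proves the first inequality.

For $\lambda>1$, Eq. (A2) gives $\|\psi_\lambda\|\le\lambda^2\|\psi\|$. Taking $\psi$ admissible for $b$ and $\lambda^2=b'/b$ proves the second.

### 4. Part (iii)

*Upper bound.* Take again $\psi=-\Lambda R^2$, and bound $E$ from below by its value for $r=0$. Apply Eq. (A3) with $f_0=\sqrt{\Lambda-1}\,R$. Stereographic projection onto the unit sphere $S^4$ turns $J_a$ into
$$(\Lambda-1)^{3/2}\int_{S^4}\bigl[\delta\,(\nabla h)^2+\delta^{-1}(1-h^2)^2\bigr],\qquad\delta=(\Lambda-1)^{-1/2}.$$
The hyperplane becomes $\int_{S^4}h=0$.

By Modica's theorem [18], the constrained minimum of this integral tends, as $\delta\to0$, to $8/3$ times the least area of a surface that halves the sphere. This area is that of the equator, $2\pi^2$. Hence $\liminf_{r\to0}2D/K^2\ge[1-o(1)]\Lambda^{3/2}$ for large $\Lambda$, at cost $\frac23\Lambda^2$.

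*Lower bound.* By Eq. (A2), it suffices to prove $D\le Cm^{3/4}$. We adapt the recursive cutting used for width-volume inequalities [19].

Let $W(m)$ be the supremum, over bounded $a\ge0$ with $\int a^2\le m$, of the min-max of $J_a$ over paths from $h=-1$ to $h=1$. Constant functions give $W(m)\le m/4$.

Suppose that the measure $a^2d^4x$ has mass $m\ge1$. Let $N$ unit balls cover a ball of radius 2, and put $q=1/(N+1)$. Choose the radius $\ell$ for which the heaviest ball of radius $\ell$ has mass $qm$. Call this ball $U$, and let $2U$ be the concentric ball of radius $2\ell$. Both $2U$ and the complement of $U$ have mass at most $(1-q)m$.

Divide $2U\setminus U$ into $j=\lceil m^{1/4}\rceil$ shells of equal thickness. One of them has mass at most $m/j$, and its volume is at most $C\ell^4/j$. Let $h$ equal $1$ inside this shell, equal $-1$ outside it, and be linear in the radius across it. By the Schwarz inequality,
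$$J_a[h]\le\frac12\Bigl(\frac{2j}{\ell}\Bigr)^2\Bigl(\frac mj\Bigr)^{1/2}\Bigl(\frac{C\ell^4}{j}\Bigr)^{1/2}+\frac m{4j}\le C'm^{3/4}.$$

Let $a_1$ and $a_2$ be the restrictions of $a$ to $2U$ and to the complement of $U$. Let $h_s^{(1)}$ and $h_s^{(2)}$ be paths for these weights, with values in $[-1,1]$. Go from $-1$ to $h$ along $\min(h,h_s^{(1)})$, and then from $h$ to $1$ along $\max(h,h_s^{(2)})$.

In stage $i$ the function differs from $h$ only where $a=a_i$. Its energy is therefore at most $J_a[h]+J_{a_i}[h_s^{(i)}]$. It follows that
$$W(m)\le C'm^{3/4}+W\bigl((1-q)m\bigr).$$
Iterating until the mass is below one and summing the geometric series gives $W(m)\le C''m^{3/4}$. The path is built from constants and Lipschitz cutoffs by finitely many maxima and minima, so $f_0h_s$ is continuous in $H^1$. This completes the proof.

## Appendix B: One-loop calculation around the optimal region

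### 1. Determinants

Let $1<\Lambda<3$. We first set $r=0$ and keep the ratio $g/|u|$ arbitrary. The problem $-\nabla^2Y=\nu R^2Y$ is solved by the harmonics on $S^4$ [14], with eigenvalues and multiplicities
$$\nu_l=\tfrac12(l+1)(l+2),\qquad d_l=\tfrac16(l+1)(l+2)(2l+3).$$
Define $\Delta(c)=\det[1+cR^2(-\nabla^2)^{-1}]$, whose eigenvalues are $1+c/\nu_l$.

The Hessian of $E$ is $-\nabla^2+(2\Lambda-3)R^2$ at $f_0$, and $-\nabla^2-\Lambda R^2$ at the saddle $f=0$. Since $\nu_0<\Lambda<\nu_1$, the latter has exactly one negative eigenvalue, $-\omega(\Lambda)/\rho^2$. Langer's formula [15] gives
$$\tau=\tau_0\,\rho^2e^B,\qquad \tau_0=\frac{\pi}{\omega(\Lambda)}\left[\frac{|\Delta(-\Lambda)|}{\Delta(2\Lambda-3)}\right]^{1/2}.\tag{B1}$$

Next write $\psi=-\Lambda R^2+\chi$, with $\chi=\sum_\alpha\chi_\alpha RY_\alpha$ and $\int R^2Y_\alpha Y_\beta=\delta_{\alpha\beta}$. Then $\|\chi\|^2=\sum_\alpha\chi_\alpha^2$. The saddle remains at $f=0$, so $B=-(6/g)\min E$. Second-order perturbation theory for the minimum gives
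$$B[\psi]-B[-\Lambda R^2]=-\frac{3(\Lambda-1)}{g}\Bigl[K\chi_0-\sum_\alpha\frac{\chi_\alpha^2}{\nu_\alpha+2\Lambda-3}\Bigr].$$

The linear term of $I-nB$ vanishes for
$$n=\frac{g}{|u|}\,\frac{\Lambda}{\Lambda-1},\tag{B2}$$
which equals $\Phi'(b)$ at the fixed point. The quadratic term is then
$$\frac{3}{2|u|}\sum_\alpha\frac{\nu_\alpha-3}{\nu_\alpha+2\Lambda-3}\,\chi_\alpha^2 .\tag{B3}$$

The $l=0$ mode is fixed by the value of $B$. The five $l=1$ modes are the zero modes of translation and dilation. All other modes are stable.

Trading $\chi_0$ for $B$ gives a factor $\theta^{1/2}dB$, and the zero modes give $\theta^{-5/2}d^4x_0\,d\rho/\rho^5$. Up to a finite function of $\Lambda$, the density of regions is therefore
$$d\mathcal N\propto\theta^{-2}\left[\frac{\Delta(2\Lambda-3)}{\Delta'(-3)}\right]^{1/2}e^{-I(B)}\,\frac{d\rho}{\rho^5}\,dB.\tag{B4}$$
The prime omits $l=0,1$, and $I(B)$ is the minimal cost of a barrier $B$.

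### 2. Renormalization

As shown in the next subsection, the $B$ integral produces $\tau_0^{\,n}$. The determinants thus enter through
$$F=\left[\frac{|\Delta(-\Lambda)|}{\Delta(2\Lambda-3)}\right]^{n/2}\left[\frac{\Delta(2\Lambda-3)}{\Delta'(-3)}\right]^{1/2}.$$
With a short-distance cutoff $a_0$ and the free propagator $G_0$,
$$\ln\Delta(c)=c\,G_0(0)\int R^2-\tfrac23c^2\ln(\rho/a_0)+\text{finite}.$$

The terms linear in $c$ contribute
$$\Lambda\Bigl(1-\frac{3g}{2|u|}\Bigr)G_0(0)\int R^2$$
to $\ln F$. This equals the change of $nB$ under the usual tadpole shift $\delta r=(g/2+u/3)G_0(0)$, so it is cancelled by the mass counterterm.

By Eq. (B2), the coefficient of $\ln(\rho/a_0)$ in $\ln F$ is
$$-\tfrac13\Bigl\{n\bigl[\Lambda^2-(2\Lambda-3)^2\bigr]+(2\Lambda-3)^2-9\Bigr\}=\frac{\Lambda(\Lambda-3)(3g+4u)}{3|u|}.\tag{B5}$$

On the other hand, $I=16\pi^2\Lambda^2/|u|$ and $B=16\pi^2(\Lambda-1)^2/g$. At fixed $B$, the flow (8) gives
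$$\frac{dI}{d\ln\mu}=I\Bigl[\frac{\Lambda-1}{\Lambda}\,\frac{d\ln g}{d\ln\mu}-\frac{d\ln|u|}{d\ln\mu}\Bigr]=\frac{\Lambda(\Lambda-3)(3g+4u)}{3|u|}.\tag{B6}$$

The two expressions coincide. The logarithm therefore replaces the bare couplings in $I(B)$ by the running couplings at the scale $\rho$. At the fixed point these are the values (9) for every $\rho$, and the renormalized $F$ is a finite function of $b$ alone.

### 3. Integration over barrier and size

We now restore $r=1$. As for other constrained instantons [20], the mass cuts off the profile at $|x|\sim1$. To logarithmic accuracy, it lowers the barrier by
$$\delta B=\frac3g\int f_0^2\simeq\frac{3(\Lambda-1)}{4\theta}\,\rho^2\ln\frac1{\rho^2}.$$

Put $B=\ln t+y$, so that $I(B)=\Phi(b)/\theta+ny+O(\theta y^2)$. The relevant values of $y$ are of order $|\ln\theta|$, and the last term is negligible. Then
$$\int dy\,e^{-ny}\exp\Bigl[-\frac{e^{\delta B-y}}{\tau_0\rho^2}\Bigr]=\Gamma_E(n)\,\tau_0^{\,n}\rho^{2n}e^{-n\,\delta B},\qquad n\,\delta B=\frac\Lambda\theta\,\rho^2\ln\frac1{\rho^2}.$$
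Combining this with Eqs. (20) and (B4) gives Eq. (21). The anomalous dimensions enter only through $\theta\ln\rho$, which vanishes for the dominant sizes as $\theta\to0$.

## References

[1] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[2] T. Vojta, J. Phys. A **39**, R143 (2006).

[3] P. Calabrese, A. Pelissetto, and E. Vicari, arXiv:0711.3673.

[4] A. J. Bray, Phys. Rev. Lett. **60**, 720 (1988).

[5] D. Dhar, M. Randeria, and J. P. Sethna, Europhys. Lett. **5**, 485 (1988).

[6] F. Cesi, C. Maes, and F. Martinelli, Commun. Math. Phys. **188**, 135 (1997); K. S. Alexander, F. Cesi, L. Chayes, C. Maes, and F. Martinelli, J. Stat. Phys. **92**, 337 (1998).

[7] M. Hasenbusch, A. Pelissetto, and E. Vicari, J. Stat. Mech. P11009 (2007).

[8] B. I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966); J. Zittartz and J. S. Langer, *ibid.* **148**, 741 (1966).

[9] J. L. Cardy and A. J. McKane, Nucl. Phys. B **257**, 383 (1985).

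[10] V. Dotsenko, A. B. Harris, D. Sherrington, and R. B. Stinchcombe, arXiv:cond-mat/9412106.

[11] V. S. Dotsenko, arXiv:cond-mat/9809097; arXiv:cond-mat/0505233.

[12] D. E. Khmel'nitskii, Sov. Phys. JETP **41**, 981 (1975); G. Grinstein and A. Luther, Phys. Rev. B **13**, 1329 (1976).

[13] T. Aubin, J. Diff. Geom. **11**, 573 (1976); G. Talenti, Ann. Mat. Pura Appl. **110**, 353 (1976).

[14] S. Fubini, Nuovo Cimento A **34**, 521 (1976); L. N. Lipatov, Sov. Phys. JETP **45**, 216 (1977).

[15] J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969); M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[16] E. Brézin and G. Parisi, J. Stat. Phys. **19**, 269 (1978).

[17] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[18] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).

[19] L. Guth, Geom. Funct. Anal. **17**, 1139 (2007); P. Glynn-Adey and Y. Liokumovich, arXiv:1408.3656.

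[20] I. Affleck, Nucl. Phys. B **191**, 429 (1981).
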